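\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BL}{\mathcal{L}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\Ell}[1]{\mathrm{L}^{#1}}
\newcommand{\Ha}{\mathrm{H}^\infty}
\newcommand{\We}{\mathrm{W}}
\newcommand{\Hr}{\mathrm{H}\ddot{\mathrm{o}}\mathrm{r}}
\newcommand{\strip}[1]{\mathrm{St}_{#1}}
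\newcommand{\sect}[1]{\mathrm{S}_{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Bignorm}[1]{\Bigl\lVert #1\Bigr\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\dprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\cotype}{cotype}

\begin{document}

\title[A Short Proof of the Holomorphic Hörmander Calculus]{A Short Proof of the Holomorphic Hörmander-Type Multiplier Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Haase and Pannasch showed that a bounded $\Ha$-calculus and a growth bound for the imaginary powers yield a holomorphic Hörmander-type calculus on the critical sector. We give a short and self-contained proof of their theorem, including its $R$-boundedness assertions. All three parts follow from one explicit series and one inequality for scalar functions. The inequality is proved by random sampling in one case and by Khintchine's inequality in another. Square functions, $\gamma$-radonifying operators and the Hytönen--Veraar theorem are not needed.
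\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s.int}

The model for the results discussed here is Hörmander's multiplier theorem \cite{Hoe60}. For functions of the Laplacian, and in its later fractional form, it reads as follows.

\begin{thm}[Hörmander]
Let $\beta>d/2$ and $0\neq\eta\in\mathrm{C}_{\mathrm c}^\infty(0,\infty)$. If $m$ is a bounded function on $(0,\infty)$ with
\begin{equation}\label{int.eq.hor}
\sup_{t>0}\norm{\eta\cdot m(t\,\cdot)}_{\We^{\beta,2}(\R)}<\infty,
\end{equation}
then $m(-\Delta)$ is bounded on $\Ell{p}(\R^d)$ for $1<p<\infty$.
\end{thm}

For an abstract operator $A$, the dimension is replaced by an estimate
\begin{equation}\label{int.eq.bip}
\norm{A^{-\ui s}}\lesssim(1+\abs{s})^\alpha\e^{\omega\abs{s}}\qquad(s\in\R).
\end{equation}
Suppose first that $-A$ generates a symmetric contraction semigroup on $\Ell{p}$. Meda \cite{Med90} proved that for $\omega=0$ condition \eqref{int.eq.hor} with $\beta>\alpha+1$ makes $m(A)$ bounded. García-Cuerva, Mauceri, Meda, Sjögren and Torrea \cite{GCM01} treated $0<\omega<\pi/2$. In that case $m$ is holomorphic on the sector $\sect{\omega}$, and \eqref{int.eq.hor} is imposed on the two boundary rays. Carbonaro and Dragičević \cite{CD17} then showed that \eqref{int.eq.bip} always holds with $\alpha=1/2$ and $\omega=\arcsin\abs{1-2/p}$.

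Kriegler and Weis \cite{KrW18} kept $\omega=0$ and replaced the semigroup hypothesis by a bounded $\Ha$-calculus on a Banach space. Under geometric assumptions they lowered the threshold to $\beta>\alpha+1/2$. Haase and Pannasch \cite{HP22}, building on the thesis \cite{Pan19}, joined these two lines of work and admitted more general weights. See \cite{He26} for a recent account and for $\ell^q$-valued developments.

\subsection*{Main results}

Our purpose is to give a simple proof of the main theorem of Haase and Pannasch \cite[Theorem 1.6]{HP22}. Strongly admissible weights $v$ and the algebras $\Hr^2_v$ are defined in Sections \ref{s.hrs} and \ref{s.sec}. The weight $(1+\abs{s})^\beta$, $\beta>1/2$, corresponds to \eqref{int.eq.hor}.

\begin{thm}[Haase and Pannasch]\label{int.t.main}
Let $A$ be a sectorial operator on a Banach space $X$, with dense domain, dense range and a bounded $\Ha(\sect{\theta})$-calculus for some $\theta$. Let $\omega\in[0,\pi)$, and let $\tilde v:\R\to(0,\infty)$ be a measurable function for which the operators
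\[
T_s:=\tilde v(s)^{-1}\e^{-\omega\abs{s}}A^{-\ui s}\qquad(s\in\R)
\]
are contractions. Let $v$ be strongly admissible, $r\in[1,2]$ and $\tilde v/v\in\Ell{r}(\R)$.
\begin{enumerate}[label=\textup{\alph*)}]
\item If $r=1$, then $A$ has a bounded $\Hr^2_v(\sect{\omega})$-calculus.
\item If $\frac1r>\frac1{\type(X)}-\frac1{\cotype(X)}$, then $A$ has a bounded $\Hr^2_v(\sect{\omega})$-calculus, which is $R$-bounded when $X$ has Pisier's contraction property.
\item If $r=2$, the set $\{T_s: s\in\R\}$ is semi-$R$-bounded and $X$ has Pisier's contraction property, then $A$ has an $R$-bounded $\Hr^2_v(\sect{\omega})$-calculus.
\end{enumerate}
\end{thm}

The proof in \cite{HP22} first builds a Sobolev calculus and an approximation theory for Hörmander functions. Part a) is obtained from a reproducing formula. Parts b) and c) use a second decomposition and a Littlewood--Paley theorem in spaces of Gaussian sums. Part c) also needs the $\gamma$-multiplier theorem. Part b) needs the theorem of Hytönen and Veraar \cite[Proposition 4.1]{HV09} on $R$-bounded integral means, whose proof uses Pisier's factorization theorem and the $K$-convexity of spaces of non-trivial type.

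We use none of these results. We define the calculus by a single series,
\[
\Psi(f)x=\sum_{n\in\Z}\int_\R f_n^\vee(s)\,A^{-\ui s}P_n^2x\ud s,
\qquad P_n=\e^{-(\log A-n)^2},
\]
where $f_n$ is a piece of $f$ localized near $n$ in the logarithmic variable. By Hölder's inequality, it then suffices to bound the sum over $n$ of the $\Ell{r}$-norms of the scalar functions $s\mapsto\dprod{T_sP_n^2x}{x'}$. For a) this is Fubini's theorem, and for c) it is Khintchine's inequality. For b) we compare the $\Ell{r}$-norm with the maximum over finitely many random points. The same bound on a space of random sums gives $R$-boundedness. Besides classical inequalities, the proof quotes only the basic rules of the $\Ha$-calculus recalled in Section \ref{s.sec}.

The argument also shows that in c) a \emph{bounded} calculus exists on every Banach space; see Remark \ref{sec.r.more}.

Several ingredients are borrowed. Localizing $f$ and expanding the pieces in imaginary powers is the scheme of \cite{Med90,GCM01,KrW18,HP22}. Gaussian localizers, the averaging construction of a holomorphic partition of unity, and the convolution estimate in Lemma \ref{hrs.l.dec} are adapted from \cite{HP22}. Estimate \eqref{sum.eq.weak} is a discrete form of the weak quadratic estimates of \cite{CDMY96}. The unconditionality bound \eqref{bhc.eq.unc} and our use of the contraction property go back to Kalton and Weis \cite{KaW01}. Case (b) of Proposition \ref{sum.p.main} is a scalar counterpart of the Hytönen--Veraar theorem. Its proof combines the type and cotype estimate for finitely many operators found in \cite{vG06}, a distribution function estimate as in \cite[Lemma 3.1]{HV09}, and sampling in the spirit of Maurey's empirical method \cite{Pis81}. Our contribution is the reduction to Proposition \ref{sum.p.main} and its direct proof.

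\subsection*{Synopsis}

Section \ref{s.hrs} contains the function theory and Section \ref{s.sum} the scalar estimate. The calculus is constructed on strips in Section \ref{s.bhc} and transferred to sectors in Section \ref{s.sec}. Section \ref{s.app} recalls the application to symmetric contraction semigroups.

\subsection*{Notation and Terminology}

Banach spaces are complex, $X'$ is the dual of $X$, and $\BL(X)$ is the algebra of bounded operators. For $\omega>0$ let $\strip{\omega}=\{z\in\C:\abs{\operatorname{Im}z}<\omega\}$, and let $\strip{0}=\R$. For $\omega\le\pi$ let $\sect{\omega}=\exp(\strip{\omega})$. We write $\tau_th=h(\cdot-t)$ and
\[
\widehat g(z)=\int_\R g(s)\e^{-\ui sz}\ud s,\qquad
h^\vee(s)=\frac1{2\pi}\int_\R h(x)\e^{\ui sx}\ud x.
\]
Constants implied by $\lesssim$ may depend on the fixed data, such as $v$ and $\omega$.

The symbols $\eps_j$ and $\eps_j'$ denote independent random signs, with expectations $\E$ and $\E'$. The norm $\norm{\cdot}_{\Ell2}$ of a random vector is taken over all signs present. In the following definitions, $C$ must be independent of the finite families involved. The space $X$ has \textbf{type} $p\in[1,2]$, respectively \textbf{cotype} $q\in[2,\infty]$, if
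\[
\Bignorm{\sum_j\eps_jx_j}_{\Ell2}\le C\bigl\lVert(\norm{x_j})_j\bigr\rVert_{\ell^p},
\quad\text{respectively}\quad
\bigl\lVert(\norm{x_j})_j\bigr\rVert_{\ell^q}\le C\Bignorm{\sum_j\eps_jx_j}_{\Ell2}.
\]
The supremum of these $p$ is $\type(X)$, and the infimum of these $q$ is $\cotype(X)$. The space has \textbf{Pisier's contraction property} if
\[
\Bignorm{\sum_{l,n}a_{ln}\eps_l\eps_n'x_{ln}}_{\Ell2}\le C\Bignorm{\sum_{l,n}\eps_l\eps_n'x_{ln}}_{\Ell2}
\qquad(\abs{a_{ln}}\le1).
\]
A set $\mathcal T\subseteq\BL(X)$ is \textbf{$R$-bounded} if $\norm{\sum_j\eps_jT_jx_j}_{\Ell2}\le C\norm{\sum_j\eps_jx_j}_{\Ell2}$ for $T_j\in\mathcal T$ and $x_j\in X$. It is \textbf{semi-$R$-bounded} if
\[
\Bignorm{\sum_j\eps_jb_jT_jx}_{\Ell2}\le C\norm{(b_j)_j}_{\ell^2}\norm{x}\qquad(T_j\in\mathcal T,\ b_j\in\C,\ x\in X).
\]
A linear map into $\BL(X)$ is $R$-bounded if the image of the unit ball is. See \cite[Chapters 7 and 8]{HvNVW17} for background.

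\section{Generalized Hörmander Functions on Strips}\label{s.hrs}

\begin{defn}
A measurable function $v:\R\to[1,\infty)$ is \textbf{strongly admissible} if $1/v\in\Ell2(\R)$ and, for some constant $M$,
\[
v(s+t)\le M\bigl(v(s)+v(t)\bigr)\qquad(s,t\in\R).
\]
\end{defn}

Fix such a $v$ and $\omega\ge0$, and put $w(s):=v(s)\e^{\omega\abs{s}}$. Then $w(s+t)\le2Mw(s)w(t)$. For a weight $\rho$ and $h=\widehat g$ with $g\in\Ell1(\R)$ we write
\[
\norm{h}_{\sigma,\rho}:=\norm{\rho g}_{\Ell{\sigma}(\R)}\qquad(1\le\sigma\le\infty).
\]
These quantities do not change under real translations of $h$. The Sobolev space $\We^2_v(\strip{\omega}):=\{\widehat g: wg\in\Ell2(\R)\}$ is a Banach space under $\norm{\cdot}_{2,w}$. By Cauchy--Schwarz,
\begin{equation}\label{hrs.eq.cs}
\int_\R\e^{\omega\abs{s}}\abs{g(s)}\ud s\le\norm{1/v}_{\Ell2}\norm{\widehat g}_{2,w}.
\end{equation}
So its elements are continuous on the closed strip and holomorphic in its interior, and norm convergence implies uniform convergence.

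Let $G_a(z):=\e^{-az^2}$ for $a>0$, and $G:=G_1$. Then $G_a^\vee(s)=(4\pi a)^{-1/2}\e^{-s^2/4a}$, and completing the square gives
\begin{equation}\label{hrs.eq.gauss}
G_a\cdot\tau_tG_b=\e^{-\frac{ab}{a+b}t^2}\,\tau_{\frac{bt}{a+b}}G_{a+b}.
\end{equation}

\begin{defn}
The \textbf{Hörmander space} $\Hr^2_v(\strip{\omega})$ consists of the functions $f$ on $\strip{\omega}$ such that $\tau_tG\cdot f\in\We^2_v(\strip{\omega})$ for all $t\in\R$ and
\[
\norm{f}_{\Hr}:=\sup_{t\in\R}\norm{\tau_tG\cdot f}_{2,w}<\infty.
\]
\end{defn}

This is the canonical norm of \cite[Section 5]{HP22}. Since $G$ has no zeros, such an $f$ is holomorphic when $\omega>0$. Identities between Hörmander functions may therefore be checked on $\R$.

The first lemma is known, and its part b) is due to Strichartz \cite{Str71}.

\begin{lem}\label{hrs.l.weight}
\begin{enumerate}[label=\textup{\alph*)}]
\item The function $v$ grows at most polynomially.
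\item $\norm{h_1h_2}_{2,w}\lesssim\norm{h_1}_{2,w}\norm{h_2}_{2,w}$ for $h_1,h_2\in\We^2_v(\strip{\omega})$.
\end{enumerate}
\end{lem}

\begin{proof}
a) For large $c$ the set $E=\{s\in[-2,2]:v(s)\le c\}$ has measure greater than $3$. If $\abs{s}\le1$, then $E$ and $s-E$ lie in $[-3,3]$ and must intersect, so $v(s)\le2Mc$. Now iterate $v(2s)\le2Mv(s)$.

b) We have $w(s+t)\le M\bigl(w(s)\e^{\omega\abs{t}}+\e^{\omega\abs{s}}w(t)\bigr)$. Apply Young's inequality to $h_1^\vee\ast h_2^\vee$ and use \eqref{hrs.eq.cs}.
\end{proof}

The following decomposition serves for all parts of the theorem.

\begin{lem}\label{hrs.l.dec}
There are linear maps $f\mapsto f_n$, $n\in\Z$, from $\Hr^2_v(\strip{\omega})$ to $\We^2_v(\strip{\omega})$ such that
\[
f=\sum_{n\in\Z}f_n\cdot\tau_nG_2\quad\text{pointwise on $\R$},
\qquad
\sup_{n\in\Z}\norm{f_n}_{\sigma,w}\lesssim\norm{f}_{\Hr}\quad(2\le\sigma\le\infty).
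\]
\end{lem}

\begin{proof}
Put
\[
\chi:=\frac2{\sqrt\pi}\int_0^1\e^{12u^2}\tau_{4u}G\ud u,
\qquad f_n:=\tau_n\chi\cdot(\tau_nG\cdot f).
\]
By \eqref{hrs.eq.gauss}, $\chi G_3=\frac2{\sqrt\pi}\int_0^1\tau_uG_4\ud u$. Hence $\sum_n\tau_n(\chi G_3)=\frac2{\sqrt\pi}\int_\R G_4=1$ on $\R$, which is the first claim. Next, $\abs{\chi^\vee(s)}\lesssim\e^{-s^2/4}$, so $w\chi^\vee\in\Ell1\cap\Ell2$. As
\[
w\abs{f_n^\vee}\le2M\,\bigl(w\abs{\chi^\vee}\bigr)\ast\bigl(w\abs{(\tau_nG\cdot f)^\vee}\bigr),
\]
the second claim follows from Young's inequality.
\end{proof}

\begin{lem}\label{hrs.l.alg}
The space $\Hr^2_v(\strip{\omega})$ is an algebra, and it contains $\Ha(\strip{\kappa})$ for each $\kappa>\omega$. For $f\in\Ha(\strip{\kappa})$, $0<\kappa'<\kappa$ and $a>0$ one has
\begin{equation}\label{hrs.eq.shift}
\sup_{s,t\in\R}\e^{\kappa'\abs{s}}\,\abs{(\tau_tG_a\cdot f)^\vee(s)}<\infty.
\end{equation}
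\end{lem}

\begin{proof}
For $f,g\in\Hr^2_v(\strip{\omega})$ write
\[
Gfg=\sum_{n\in\Z}f_n\cdot(\tau_nG\cdot g)\cdot(G\cdot\tau_nG).
\]
By Lemma \ref{hrs.l.weight}.b) and \eqref{hrs.eq.gauss}, the $n$-th term has $\We^2_v$-norm $\lesssim\e^{-n^2/2}\norm{f}_{\Hr}\norm{g}_{\Hr}$. Applying this to all translates of $f$ and $g$ gives $\norm{fg}_{\Hr}\lesssim\norm{f}_{\Hr}\norm{g}_{\Hr}$.

To obtain \eqref{hrs.eq.shift}, move the line of integration to $\R+\ui\kappa'\operatorname{sgn}s$. With $a=1$ and $\kappa'>\omega$, this estimate and Lemma \ref{hrs.l.weight}.a) give the inclusion.
\end{proof}

\section{A Scalar Summation Estimate}\label{s.sum}

In this section $Y$ is a Banach space and $(P_i)_{i\in I}$ is a finite family in $\BL(Y)$ with
\begin{equation}\label{sum.eq.unc}
\Bignorm{\sum_{i\in I}a_iP_i}\le K\qquad\text{whenever all }\abs{a_i}\le1.
\end{equation}
Further, $\mu$ is a probability measure on $\R$, and $(T_s)_{s\in\R}$ is a family of contractions on $Y$ that commute with the $P_i$. All functions $s\mapsto\dprod{T_sy}{y'}$ are assumed to be $\mu$-measurable.

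\begin{prop}\label{sum.p.main}
Let $1\le r<\infty$, and suppose that one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $r=1$;
\item $Y$ has type $p$ and cotype $q$, and $\frac1r>\frac1p-\frac1q$;
\item $r=2$ and $\{T_s:s\in\R\}$ is semi-$R$-bounded.
\end{enumerate}
Then
\[
\sum_{i\in I}\bigl\lVert s\mapsto\dprod{T_sP_i^2y}{y'}\bigr\rVert_{\Ell{r}(\mu)}\le CK^2\norm{y}\norm{y'}\qquad(y\in Y,\ y'\in Y'),
\]
where $C$ depends only on $r$ and on the exponents and constants in \textup{(b)} or \textup{(c)}.
\end{prop}

For case (b) we need to control an $\Ell{r}$-norm by maxima of random samples.

\begin{lem}\label{sum.l.sample}
Let $s_1,s_2,\dots$ be independent random points with law $\mu$, and let $\phi$ be measurable. Then, for $1\le r<\infty$,
\[
\norm{\phi}_{\Ell{r}(\mu)}\le4\sum_{n=0}^\infty2^{-n/r}\,\E\max_{j\le2^n}\abs{\phi(s_j)}.
\]
\end{lem}

\begin{proof}
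Let $d(t):=\mu\{\abs{\phi}>t\}$. Minkowski's inequality, applied to $\abs{\phi}=\int_0^\infty\mathbf 1_{\{\abs{\phi}>t\}}\ud t$, and independence give
\[
\norm{\phi}_{\Ell{r}(\mu)}\le\int_0^\infty d(t)^{1/r}\ud t,
\qquad
\E\max_{j\le N}\abs{\phi(s_j)}=\int_0^\infty\bigl(1-(1-d(t))^N\bigr)\ud t.
\]
So it suffices to show $d^{1/r}\le4\sum_n2^{-n/r}\bigl(1-(1-d)^{2^n}\bigr)$ for $0<d\le1$. One term is enough: if $2^{-n}\le d<2^{1-n}$, then $d^{1/r}\le2\cdot2^{-n/r}$ and $1-(1-d)^{2^n}\ge1-\e^{-1}>\frac12$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sum.p.main}]
Let $\norm{y}=\norm{y'}=1$ and $\phi_i(s):=\dprod{T_sP_i^2y}{y'}$. For $\abs{c_i}\le1$ the operator
\[
\sum_ic_iP_i^2=\E\Bigl(\sum_i\eps_ic_iP_i\Bigr)\Bigl(\sum_i\eps_iP_i\Bigr)
\]
has norm at most $K^2$. Choosing the $c_i$ suitably, we get
\begin{equation}\label{sum.eq.weak}
\sum_i\abs{\dprod{P_i^2u}{y'}}\le K^2\norm{u}\qquad(u\in Y).
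\end{equation}

\smallskip\noindent
\emph{Case} (a). Take $u=T_sy$ in \eqref{sum.eq.weak} and integrate.

\smallskip\noindent
\emph{Case} (b). Put $\delta:=\frac1p-\frac1q$. We claim that
\begin{equation}\label{sum.eq.max}
\sum_i\max_{j\le N}\abs{\phi_i(s_j)}\le C_pC_qK^2N^\delta\qquad(s_1,\dots,s_N\in\R),
\end{equation}
where $C_p$ and $C_q$ are the type and cotype constants. Partition $I$ into sets $I_1,\dots,I_N$ and choose unimodular $c_i$ so that the $i$-th maximum equals $c_i\phi_i(s_j)$ for $i\in I_j$. With
\[
y_j:=\sum_{i\in I_j}\eps_ic_iP_iy,\qquad y_j':=\sum_{i\in I_j}\eps_iP_i'y',
\]
the left side of \eqref{sum.eq.max} equals $\E\sum_j\dprod{T_{s_j}y_j}{y_j'}$. Fix the signs $\eps_i$. By \eqref{sum.eq.unc}, both $\sum_j\eps_j'y_j$ and $\sum_j\eps_j'y_j'$ have norm at most $K$ for all signs $\eps_j'$. Using type, Hölder's inequality and cotype in turn, we find
\begin{align*}
\Bigl\lvert\sum_j\dprod{T_{s_j}y_j}{y_j'}\Bigr\rvert
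&=\Bigl\lvert\E'\Bigl\langle\sum_j\eps_j'T_{s_j}y_j,\sum_j\eps_j'y_j'\Bigr\rangle\Bigr\rvert
\le KC_p\bigl\lVert(\norm{y_j})_j\bigr\rVert_{\ell^p}\\
&\le KC_pN^\delta\bigl\lVert(\norm{y_j})_j\bigr\rVert_{\ell^q}
\le C_pC_qK^2N^\delta.
\end{align*}
This proves \eqref{sum.eq.max}. Now apply Lemma \ref{sum.l.sample} to each $\phi_i$ and sum over $i$:
\[
\sum_i\norm{\phi_i}_{\Ell{r}(\mu)}\le4C_pC_qK^2\sum_{n=0}^\infty2^{n(\delta-1/r)}.
\]
The series converges because $\delta<1/r$.

\smallskip\noindent
\emph{Case} (c). Suppose first that $\mu$ is finitely supported, with mass $b_j^2$ at $s_j$. Put $u:=\sum_j\eps_jb_jT_{s_j}y$, so that $\dprod{P_i^2u}{y'}=\sum_j\eps_jb_j\phi_i(s_j)$. Khintchine's inequality $(\sum_j\abs{z_j}^2)^{1/2}\le\sqrt3\,\E\abs{\sum_j\eps_jz_j}$ and \eqref{sum.eq.weak} give
\[
\sum_i\norm{\phi_i}_{\Ell2(\mu)}\le\sqrt3\,\E\sum_i\abs{\dprod{P_i^2u}{y'}}\le\sqrt3\,K^2\,\E\norm{u}.
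\]
As $\sum_jb_j^2=1$, the last expectation is at most the semi-$R$-bound. For general $\mu$, the vector $(\int\abs{\phi_i}^2\ud\mu)_{i\in I}$ lies in the closed convex hull of the vectors $(\abs{\phi_i(s)}^2)_{i\in I}$, $s\in\R$. It is thus a limit of the corresponding vectors for finitely supported probability measures, and the estimate persists.
\end{proof}

\section{Bounded Hörmander Calculus}\label{s.bhc}

Let $\theta>0$, and let $\Phi:\Ha(\strip{\theta})\to\BL(X)$ be a bounded unital algebra homomorphism with the following property:
\begin{enumerate}[label=\textup{(C)}]
\item if a bounded sequence $(h_j)$ in $\Ha(\strip{\theta})$ converges pointwise to $h$, then $\Phi(h_j)\to\Phi(h)$ strongly.
\end{enumerate}
Put $U_s:=\Phi(\e^{-\ui sz})$. By (C), this is a strongly continuous group, and
\begin{gather}
\Phi(G_a)\to\mathrm{I}\quad\text{strongly as }a\searrow0,\label{bhc.eq.id}\\
\Phi(\widehat g)x=\int_\R g(s)U_sx\ud s\qquad(\e^{\theta\abs{s}}g\in\Ell1(\R),\ x\in X).\label{bhc.eq.phil}
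\end{gather}
Indeed, \eqref{bhc.eq.phil} follows for $g\in\mathrm{C}_{\mathrm c}(\R)$ by applying (C) to Riemann sums, and then in general by density.

Let $P_n:=\Phi(\tau_nG)$ and $D_n:=\Phi(\tau_nG_{1/2})$, so that $P_n=D_n^2$. The sums $\sum_n\abs{\tau_nG_a}$ are bounded on $\strip{\theta}$. Hence there is $K$ such that, for all finite sums,
\begin{equation}\label{bhc.eq.unc}
\Bignorm{\sum_na_nP_n}\le K,\qquad\Bignorm{\sum_na_nD_n}\le K\qquad(\abs{a_n}\le1).
\end{equation}

\begin{thm}\label{bhc.t.main}
Let $\omega\ge0$, let $v$ be strongly admissible, and let $\tilde v:\R\to(0,\infty)$ be measurable. Suppose that the operators $T_s:=\tilde v(s)^{-1}\e^{-\omega\abs{s}}U_s$ are contractions and that $k:=\tilde v/v\in\Ell{r}(\R)$, where $r\in[1,2]$. Suppose also that one of the conditions \textup{(a)--(c)} of Proposition \ref{sum.p.main} holds with $Y=X$. Then there is a bounded unital algebra homomorphism
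\[
\Psi:\Hr^2_v(\strip{\omega})\to\BL(X)
\]
that agrees with $\Phi$ on $\Ha(\strip{\kappa})$ for each $\kappa>\max\{\theta,\omega\}$. If $X$ has Pisier's contraction property, then $\Psi$ is $R$-bounded.
\end{thm}

\begin{proof}
Note that $U_s=w(s)k(s)T_s$, and that the conjugate exponent $r'$ lies in $[2,\infty]$. Let $\mu$ be the probability measure with density $k^r/\norm{k}_{\Ell{r}}^r$.

\smallskip\noindent
\emph{Step 1. The partial sums.} The weight $\rho(s):=\max\{1,\norm{U_s}\}$ is lower semicontinuous and submultiplicative. So $\calA:=\{\widehat g:\rho g\in\Ell1(\R)\}$, with the norm $\norm{\cdot}_{1,\rho}$, is a Banach algebra of functions on $\R$ in which convergence implies uniform convergence. By Fubini's theorem, the Phillips calculus
\[
\Pi(h)x:=\int_\R h^\vee(s)U_sx\ud s
\]
is a contractive homomorphism $\calA\to\BL(X)$. The functions $\tau_tG_a$ belong to $\calA$, and $\Pi=\Phi$ on them by \eqref{bhc.eq.phil}.

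Let $f\in\Hr^2_v(\strip{\omega})$, with $f_n$ as in Lemma \ref{hrs.l.dec}. Since $\rho\le1+wk$,
\begin{equation}\label{bhc.eq.fn}
\norm{f_n}_{1,\rho}\le\norm{1/v}_{\Ell2}\norm{f_n}_{2,w}+\norm{k}_{\Ell{r}}\norm{f_n}_{r',w}\lesssim\norm{f}_{\Hr}.
\end{equation}
We may therefore define
\[
\Psi_N(f):=\sum_{\abs{n}\le N}\Pi(f_n)P_n^2=\Pi\Bigl(\sum_{\abs{n}\le N}f_n\cdot\tau_nG_2\Bigr).
\]

\smallskip\noindent
\emph{Step 2. The uniform bound.} By Hölder's inequality, Lemma \ref{hrs.l.dec}, \eqref{bhc.eq.unc} and Proposition \ref{sum.p.main},
\begin{equation}\label{bhc.eq.bound}
\begin{aligned}
\abs{\dprod{\Psi_N(f)x}{x'}}
&\le\sum_{\abs{n}\le N}\int_\R\abs{w(s)f_n^\vee(s)}\;k(s)\abs{\dprod{T_sP_n^2x}{x'}}\ud s\\
&\le\sup_n\norm{f_n}_{r',w}\,\norm{k}_{\Ell{r}}\sum_{\abs{n}\le N}\bigl\lVert s\mapsto\dprod{T_sP_n^2x}{x'}\bigr\rVert_{\Ell{r}(\mu)}\\
&\lesssim\norm{f}_{\Hr}\norm{x}\norm{x'},
\end{aligned}
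\end{equation}
with a constant independent of $N$.

\smallskip\noindent
\emph{Step 3. The limit.} Let $a>0$. By \eqref{hrs.eq.gauss} and \eqref{bhc.eq.fn}, the series $\sum_nf_n\cdot(G_a\cdot\tau_nG_2)$ converges absolutely in $\calA$. Its sum is $fG_a$, by Lemma \ref{hrs.l.dec}. Thus $\Psi_N(f)\Phi(G_a)\to\Pi(fG_a)$ in norm. The union of the ranges of the $\Phi(G_a)$ is dense by \eqref{bhc.eq.id}. Hence, by \eqref{bhc.eq.bound}, the operators $\Psi_N(f)$ converge strongly to an operator $\Psi(f)$. The map $\Psi$ is linear and bounded, and
\begin{equation}\label{bhc.eq.reg}
\Psi(f)\Phi(G_a)=\Pi(fG_a)\qquad(a>0).
\end{equation}
For $f,g\in\Hr^2_v(\strip{\omega})$ we have $fg\in\Hr^2_v(\strip{\omega})$ by Lemma \ref{hrs.l.alg}, and
\begin{align*}
\Psi(f)\Psi(g)\Phi(G_{2a})&=\Psi(f)\Pi(gG_a)\Pi(G_a)=\Psi(f)\Pi(G_a)\Pi(gG_a)\\
&=\Pi(fgG_{2a})=\Psi(fg)\Phi(G_{2a}).
\end{align*}
Letting $a\searrow0$ shows that $\Psi$ is multiplicative. If $f\in\Ha(\strip{\kappa})$ with $\kappa>\max\{\theta,\omega\}$, then $\Pi(fG_a)=\Phi(f)\Phi(G_a)$ by \eqref{hrs.eq.shift} and \eqref{bhc.eq.phil}. So $\Psi(f)=\Phi(f)$ by \eqref{bhc.eq.reg} and \eqref{bhc.eq.id}. In particular, $\Psi$ is unital.

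\smallskip\noindent
\emph{Step 4. $R$-boundedness.} Suppose that $X$ has the contraction property. Fix $L$ and $N$, and let $Y$ be the space of random sums $y=\sum_{l=1}^L\eps_lx_l$, $x_l\in X$, with the $\Ell2$-norm. The $T_s$ act on $Y$ pointwise, as contractions. Conditions (b) and (c) pass from $X$ to $Y$ with the same constants, by Minkowski's inequality and Fubini's theorem. For $1\le l\le L$ and $\abs{n}\le N$ define $P_{ln}\in\BL(Y)$ by
\[
P_{ln}y:=\eps_lP_nx_l.
\]
These operators commute with the $T_s$. For $\abs{a_{ln}}\le1$ we have
\[
\sum_{l,n}a_{ln}P_{ln}y=\E'\Bigl[\Bigl(\sum_{\abs{m}\le N}\eps_m'D_m\Bigr)\sum_{l,n}a_{ln}\eps_l\eps_n'D_nx_l\Bigr].
\]
By \eqref{bhc.eq.unc}, the contraction property, and \eqref{bhc.eq.unc} again,
\[
\Bignorm{\sum_{l,n}a_{ln}P_{ln}y}_Y
\le K\Bignorm{\sum_{l,n}a_{ln}\eps_l\eps_n'D_nx_l}_{\Ell2}
\le CK\Bignorm{\sum_n\eps_n'D_ny}_{\Ell2}
\le CK^2\norm{y}_Y.
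\]
Thus the family $(P_{ln})$ satisfies \eqref{sum.eq.unc} with a constant independent of $L$ and $N$.

Now let $f^1,\dots,f^L$ lie in the unit ball of $\Hr^2_v(\strip{\omega})$, and let $y'\in Y'$. Then
\[
\Bigl\langle\sum_l\eps_l\Psi_N(f^l)x_l,\,y'\Bigr\rangle
=\sum_{l,n}\int_\R w(s)(f^l_n)^\vee(s)\;k(s)\dprod{T_sP_{ln}^2y}{y'}\ud s.
\]
As in \eqref{bhc.eq.bound}, Hölder's inequality and Proposition \ref{sum.p.main}, now on $Y$, bound the modulus of this by a constant multiple of $\norm{y}\norm{y'}$. The constant is independent of $L$ and $N$. Letting $N\to\infty$ gives $\norm{\sum_l\eps_l\Psi(f^l)x_l}_{\Ell2}\lesssim\norm{\sum_l\eps_lx_l}_{\Ell2}$.
\end{proof}

\section{Sectorial Operators}\label{s.sec}

For $\omega\in[0,\pi)$, the algebra $\Hr^2_v(\sect{\omega})$ consists of the functions $m$ with $m\circ\exp\in\Hr^2_v(\strip{\omega})$ and carries the norm of $m\circ\exp$. A \textbf{bounded $\Hr^2_v(\sect{\omega})$-calculus} for $A$ is a bounded unital homomorphism from this algebra to $\BL(X)$ that sends $(\lambda-\cdot)^{-1}$ to $(\lambda-A)^{-1}$ for $\lambda\notin\overline{\sect{\omega}}$. By the resolvent identity, one value of $\lambda$ suffices.

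Let $A$ be sectorial, with dense domain, dense range and a bounded $\Ha(\sect{\theta})$-calculus. We use the following standard facts; see \cite[Chapter 2 and Section 5.1]{Haa06}.
\begin{itemize}
\item The map $m\mapsto m(A)$ is a bounded unital homomorphism $\Ha(\sect{\theta})\to\BL(X)$ whose values commute with the resolvent of $A$.
\item If $m$ and $\tilde m(\zeta):=(1+\zeta)m(\zeta)$ are in $\Ha(\sect{\theta})$, then $\tilde m(A)=(1+A)m(A)$.
\item (Convergence Lemma) If a bounded sequence $(m_j)$ in $\Ha(\sect{\theta})$ converges pointwise to $m$, then $m_j(A)\to m(A)$ strongly.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{int.t.main}]
Put $\Phi(h):=(h\circ\log)(A)$. Then (C) holds and $U_s=A^{-\ui s}$. The hypotheses in a), b) and c) give conditions (a), (b) and (c), respectively. For b), choose a type $p$ and a cotype $q$ of $X$ with $\frac1p-\frac1q<\frac1r$. Theorem \ref{bhc.t.main} provides a bounded homomorphism $\Psi$, which is $R$-bounded when $X$ has the contraction property.

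It remains to see that $m\mapsto\Psi(m\circ\exp)$ has the correct value on a resolvent function. Let $\psi(z):=(1+\e^z)^{-1}$, which lies in $\Hr^2_v(\strip{\omega})$ by Lemma \ref{hrs.l.alg}. The function $h(z):=(1+\e^z)G_a(z)$ is bounded on every strip. Hence $\Psi(h)=\Phi(h)$ and $\Phi(G_a)=\Phi(h)(1+A)^{-1}$. Consequently,
\[
\Psi(\psi)\Phi(G_a)=\Psi(\psi h)(1+A)^{-1}=\Phi(G_a)(1+A)^{-1}.
\]
Letting $a\searrow0$ yields $\Psi(\psi)=(1+A)^{-1}$.
\end{proof}

\begin{rem}\label{sec.r.more}
1) The contraction property entered only in Step 4. In particular, the calculus in part c) exists and is bounded on every Banach space. In Step 4 the property served only to show that the set of finite sums $\sum_na_nP_n$ with $\abs{a_n}\le1$ is $R$-bounded. So in all three parts it may be replaced by $R$-boundedness of the given $\Ha$-calculus.

2) The strip versions of the theorem in \cite[Section 8]{HP22} follow as well, for every $\omega\ge0$. If $B$ is densely defined with a bounded $\Ha(\strip{\theta})$-calculus, then $\Phi(h):=h(B)$ satisfies (C) by the Convergence Lemma on strips \cite[Section 5.1]{Haa06}. For $\abs{\operatorname{Im}\lambda}>\max\{\theta,\omega\}$, Theorem \ref{bhc.t.main} gives $\Psi((\lambda-\cdot)^{-1})=(\lambda-B)^{-1}$ directly.
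\end{rem}

\section{Applications}\label{s.app}

We recover the multiplier theorem of \cite[Corollary 1.7]{HP22}. Let $1<p<\infty$, and let $-A_p$ be the $\Ell{p}$-generator of a symmetric contraction semigroup on a $\sigma$-finite measure space. Let $A$ be the part of $A_p$ in the closure $X$ of its range, and put $\omega_p:=\arcsin\abs{1-2/p}$.

\begin{cor}
If $v$ is strongly admissible and $(1+\abs{s})^{1/2}/v\in\Ell2(\R)$, then $A$ has an $R$-bounded $\Hr^2_v(\sect{\omega_p})$-calculus. This applies to $v(s)=(1+\abs{s})^\beta$ for every $\beta>1$.
\end{cor}

\begin{proof}
By \cite{Cow83}, $A$ has a bounded $\Ha$-calculus on some sector. By \cite[Proposition 11]{CD17}, estimate \eqref{int.eq.bip} holds with $\alpha=\frac12$ and $\omega=\omega_p$. As a closed subspace of $\Ell{p}$, the space $X$ has type $\min\{p,2\}$, cotype $\max\{p,2\}$ and the contraction property. Since $\abs{\frac1p-\frac12}<\frac12$, Theorem \ref{int.t.main}.b) applies with $r=2$.
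\end{proof}

\begin{thebibliography}{HvNVW17}

\bibitem[CD17]{CD17}
Carbonaro, A. and Dragičević, O.:
Functional calculus for generators of symmetric contraction semigroups.
\emph{Duke Math. J.}, 166(5):937--974, 2017.

\bibitem[Cow83]{Cow83}
Cowling, M.:
Harmonic analysis on semigroups.
\emph{Ann. of Math. (2)}, 117(2):267--283, 1983.

\bibitem[CDMY96]{CDMY96}
Cowling, M., Doust, I., McIntosh, A. and Yagi, A.:
Banach space operators with a bounded $H^\infty$ functional calculus.
\emph{J. Austral. Math. Soc. Ser. A}, 60(1):51--89, 1996.

\bibitem[vG06]{vG06}
van Gaans, O.:
On $R$-boundedness of unions of sets of operators.
In \emph{Partial Differential Equations and Functional Analysis}, Oper. Theory Adv. Appl. 168, pages 97--111. Birkhäuser, Basel, 2006.

\bibitem[GCM01]{GCM01}
García-Cuerva, J., Mauceri, G., Meda, S., Sjögren, P. and Torrea, J. L.:
Functional calculus for the Ornstein--Uhlenbeck operator.
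\emph{J. Funct. Anal.}, 183(2):413--450, 2001.

\bibitem[Haa06]{Haa06}
Haase, M.:
\emph{The Functional Calculus for Sectorial Operators}.
Oper. Theory Adv. Appl. 169. Birkhäuser, Basel, 2006.

\bibitem[HP22]{HP22}
Haase, M. and Pannasch, F.:
Holomorphic Hörmander-type functional calculus on sectors and strips.
arXiv preprint, April 2022.

\bibitem[He26]{He26}
He, D.:
Holomorphic calculus on $L^p(\ell^q)$ with optimal angle.
arXiv:2611.07430, 2026.

\bibitem[Hoe60]{Hoe60}
Hörmander, L.:
Estimates for translation invariant operators in $L^p$ spaces.
\emph{Acta Math.}, 104:93--140, 1960.

\bibitem[HvNVW17]{HvNVW17}
Hytönen, T., van Neerven, J., Veraar, M. and Weis, L.:
\emph{Analysis in Banach Spaces. Vol. II}.
Springer, Cham, 2017.

\bibitem[HV09]{HV09}
Hytönen, T. and Veraar, M.:
$R$-boundedness of smooth operator-valued functions.
\emph{Integral Equations Operator Theory}, 63:373--402, 2009.

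\bibitem[KaW01]{KaW01}
Kalton, N. and Weis, L.:
The $H^\infty$-calculus and sums of closed operators.
\emph{Math. Ann.}, 321:319--345, 2001.

\bibitem[KrW18]{KrW18}
Kriegler, C. and Weis, L.:
Spectral multiplier theorems via $H^\infty$ calculus and $R$-bounds.
\emph{Math. Z.}, 289(1-2):405--444, 2018.

\bibitem[Med90]{Med90}
Meda, S.:
A general multiplier theorem.
\emph{Proc. Amer. Math. Soc.}, 110(3):639--647, 1990.

\bibitem[Pan19]{Pan19}
Pannasch, F.:
\emph{The Holomorphic Hörmander Functional Calculus}.
Ph.D. Thesis, Kiel University, 2019.

\bibitem[Pis81]{Pis81}
Pisier, G.:
Remarques sur un résultat non publié de B. Maurey.
\emph{Séminaire d'Analyse Fonctionnelle 1980--1981}, Exp. No. 5. École Polytechnique, Palaiseau, 1981.

\bibitem[Str71]{Str71}
Strichartz, R. S.:
A note on Sobolev algebras.
\emph{Proc. Amer. Math. Soc.}, 29:205--207, 1971.

\end{thebibliography}

\end{document}
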